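\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Claim}{Claim}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Bindings and horizontal Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isotopy the irreducible horizontal Heegaard splittings of a closed, orientable Seifert fibered space over any surface $B \neq S^2$, orientable or not. When such splittings exist and the space is not a circle bundle, their isotopy classes correspond to the elements of $H_1(B;\Z)$. The method applies beyond Seifert fibered spaces: in any closed, orientable 3-manifold, an open book with connected binding and fractional Dehn twist coefficient greater than one in absolute value induces a strongly irreducible Heegaard splitting, and this splitting determines the open book up to isotopy. The bound is sharp for both conclusions.
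\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

Moriah and Schultens~\cite{ms} proved that every irreducible Heegaard splitting of a closed, orientable Seifert fibered space over an orientable surface is vertical or horizontal. Penzavalle~\cite{pen} extended this dichotomy to non-orientable bases. Over an orientable base of genus $g$, the horizontal splittings are well understood. Sedgwick~\cite{sedg} decided which are irreducible, Bachman and Derby-Talbot~\cite{bdt} decided when there are infinitely many, and Johnson~\cite{john} showed that the strongly irreducible ones at a singular fiber are parametrized by $\Z^{2g}$. We remove the orientability of the base from Johnson's theorem, and we show that the rigidity behind it does not require a Seifert fibration at all.

\begin{Thm}
\label{mainthm}
Let $M$ be a closed, orientable Seifert fibered space over a surface $B \neq S^2$, and suppose $M$ has a Heegaard splitting that is horizontal at a fiber $c$. Let $\alpha$ be the multiplicity of $c$ and let $N$ be the least common multiple of the multiplicities of all the other fibers.
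\begin{enumerate}
\item If $\alpha > N$ then the splittings horizontal at $c$ are strongly irreducible, and $H_1(B;\Z)$ acts freely and transitively on their isotopy classes.
\item If $\alpha = N$ then $M$ is a circle bundle with Euler number $\pm 1$, and its horizontal splittings are irreducible and all isotopic.
\item If $\alpha < N$ then the splittings horizontal at $c$ are stabilized.
\end{enumerate}
\end{Thm}

At most one fiber has $\alpha > N$, so this accounts for all irreducible horizontal splittings of $M$. We do not classify the vertical or the stabilized splittings. For orientable $B$, the three parts are due to Johnson, to Weidmann (in the appendix of~\cite{bdt}) and to Sedgwick, respectively.

We write a Heegaard splitting as a triple $(\Sigma, H_1, H_2)$, where $H_1$ and $H_2$ are handlebodies with union $M$ and common boundary $\Sigma$. Isotopies are required to respect the order of the handlebodies. A splitting is \textit{strongly irreducible} if no essential disk in $H_1$ is disjoint from an essential disk in $H_2$, and \textit{stabilized} if some such pair of disks meets transversely in one point. It is \textit{horizontal at $c$} if $\Sigma$ meets a fibered neighborhood of $c$ in an annulus with core $c$ and is transverse to the fibers elsewhere. When $B$ is a sum of $k$ projective planes, $H_1(B;\Z) = \Z^{k-1} \oplus \Z/2$, and we will see that the element of order two exchanges $H_1$ and $H_2$. Thus in part (1) the Heegaard surfaces are then parametrized by $\Z^{k-1}$, and no isotopy exchanges the sides of any of them.

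A horizontal splitting over an orientable base is \textit{induced} by an open book, in the sense that $\Sigma$ is the union of two pages. The monodromy is periodic, with fractional Dehn twist coefficient $\pm\alpha/N$. It turns out that only the size of this coefficient matters.

\begin{Thm}
\label{bookthm}
Let $(\Sigma, H_1, H_2)$ be a Heegaard splitting of genus at least two of a closed, orientable 3-manifold, induced by an open book with connected binding $c$ and fractional Dehn twist coefficient $\tau$. If $|\tau| > 1$ then the splitting is strongly irreducible and the binding of every open book that induces it is isotopic to $c$ in $\Sigma$. Consequently, every open book that induces an isotopic splitting is isotopic to the given one.
\end{Thm}

Here an isotopy of open books takes pages to pages, and no assumption is made on the second open book. It follows that the whole mapping class group of the splitting preserves $c$, so it is the group that Sekino~\cite{sek} describes in terms of the centralizer of the monodromy. Strong irreducibility and uniqueness can each fail when $|\tau| = 1$. For disconnected bindings, uniqueness can fail however large the coefficients are.

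The idea that enough twisting along a loop in $\Sigma$ forces strong irreducibility is due to Casson and Gordon (see the appendix of~\cite{ms}). Johnson~\cite{johnob} proved that a splitting determines its open book when the monodromy has large displacement in the curve complex, a hypothesis that excludes periodic maps. The closest precedent for our approach is the work of Iguchi and Koda~\cite{ik}. They studied the possible bindings of certain splittings in order to compute their mapping class groups; in our notation theirs is the case where $B$ is non-orientable, $N = 1$ and $\alpha \geq 5$. The threshold $|\tau| > 1$ also appears in Ito and Kawamuro's criterion~\cite{itok} for irreducibility of the 3-manifold.

Instead of the sweep-outs of~\cite{bdt} and~\cite{john}, we use an order argument in the universal cover of $\Sigma$, which is set up in Section~\ref{bindsect}. Theorem~\ref{bookthm} is proved in Section~\ref{booksect}. Theorem~\ref{mainthm} is proved in Section~\ref{sfsect}, apart from one lemma on non-orientable bases that occupies Section~\ref{kleinsect}. The examples showing sharpness are in Section~\ref{exsect}.

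\section{Bindings}
\label{bindsect}

Let $P$ be a compact, connected surface with non-empty boundary and $\chi(P) < 0$. Take the interval bundle over $P$ with orientable total space and collapse each interval over $\partial P$ to a point. The result is a handlebody $H$, and we call $c = \partial P \subset \partial H$ a \textit{binding} of $H$. Exchanging the ends of the intervals defines an orientation reversing involution $\iota$ of $\Sigma = \partial H$ with fixed set $c$. The intervals over an essential arc of $P$ form an essential disk, called a \textit{vertical disk}.

Orient $\Sigma$ and give it a hyperbolic metric in which $c$ is geodesic. Essential loops in $\Sigma$ will be taken to be geodesics unless we say otherwise. We call the lifts of $c$ to the universal cover $\tilde\Sigma$ \textit{lines}, and the closures of their complementary components \textit{regions}. The projection $\Sigma \to P$ lifts to a map $\tilde\Sigma \to \tilde P$ of universal covers. This map takes each region homeomorphically onto $\tilde P$, and it does so with opposite orientations on adjacent regions.

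A \textit{crossing} is a triple $(x,\ell,y)$ of distinct lines such that $x$ bounds one of the regions adjacent to $\ell$ and $y$ bounds the other. Orient $\ell$ so that $x$ is on its right. Let $L^-$ and $L^+$ be the sets of lines other than $\ell$ that bound the regions to the right and to the left of $\ell$, respectively. The direction of $\ell$ orders each of these sets linearly. The lift $r$ of $\iota$ that fixes $\ell$ pointwise exchanges $L^-$ and $L^+$, preserves their orders and commutes with the projection to $\tilde P$. We say the crossing is \textit{positive} if $y > rx$ and \textit{negative} if $y < rx$.

The sign is unchanged by deck transformations and by reading the crossing backwards. The crossing is positive exactly when $\ell$, $x$, $ry$ are distinct and occur counterclockwise around the region between $x$ and $\ell$.

A geodesic in $\tilde\Sigma$ transverse to the lines meets a sequence of them, which we call a \textit{chain}. Any three consecutive lines in a chain form a crossing. In particular, a loop in $\Sigma$ has a crossing at each point where it meets $c$ transversely.

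\begin{Lem}
\label{zigzaglem}
Let $\ell_0,\dots,\ell_n$ be a chain with $n \geq 1$ whose crossings are all positive or all negative. Then $\ell_0$ and $\ell_n$ have different images in $\tilde P$.
\end{Lem}

\begin{proof}
The boundary components of $\tilde P$ are cyclically ordered. Let $\lambda_j$ be the image of $\ell_j$. Consecutive lines bound a common region, so $\lambda_j \neq \lambda_{j+1}$. Each triple $(\lambda_j,\lambda_{j-1},\lambda_{j+1})$ has distinct entries. Its cyclic orientation alternates with $j$, because the crossings all have the same sign while the regions map to $\tilde P$ with alternating orientations. This says that the pair $\{\lambda_{j-1},\lambda_j\}$ separates $\lambda_{j-2}$ from $\lambda_{j+1}$.

Cut the cyclic order at $\lambda_0$. Neither $\lambda_1$ nor $\lambda_2$ is $\lambda_0$, and by induction $\lambda_{j+1}$ lies in the open interval between $\lambda_{j-1}$ and $\lambda_j$ for every $j \geq 2$. Thus $\lambda_n \neq \lambda_0$.
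\end{proof}

\begin{Lem}
\label{disklem}
The boundary of an essential disk in $H$ has at least two crossings that are not positive and at least two that are not negative.
\end{Lem}

\begin{proof}
Each component of $\Sigma$ cut along $c$ covers $P$, and so is $\pi_1$-injective in $H$. Thus the boundary $\delta$ of the disk crosses $c$, say at $n$ points. Let $(\ell_j)_{j \in \Z}$ be the chain of a lift of $\delta$. Since $\delta$ is trivial in $\pi_1(H) = \pi_1(P)$, the lines $\ell_j$ and $\ell_{j+n}$ have the same image in $\tilde P$. If at most one of the $n$ crossings failed to be positive, we could choose the numbering so that those at $\ell_1,\dots,\ell_{n-1}$ were all positive, contradicting Lemma~\ref{zigzaglem}. The negative case is the same.
\end{proof}

Now let $(\Sigma,H_1,H_2)$ be a Heegaard splitting and let $c$ be a single loop that is a binding of both handlebodies. If $c$ separates $\Sigma$, this structure is an open book. Otherwise it is a twisted book in the sense of~\cite{ik} and~\cite{jr}. We write $P_i$, $\iota_i$ and $r_i$ for the objects associated to $H_i$.

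Fix an oriented line $\ell$, and let $t$ be the deck transformation that generates its stabilizer and moves it forward. The map $r_1r_2$ is an increasing bijection of $L^-$ that commutes with $t$. Its translation number is $\tau = \lim j_n/n$, where $j_n$ is defined by
\[ t^{j_n}x \leq (r_1r_2)^n x < t^{j_n+1}x \]
for any fixed $x \in L^-$. For an open book, $\iota_1\iota_2$ restricts on a page to the monodromy or its inverse, so up to sign $\tau$ is the fractional Dehn twist coefficient (see~\cite[Section 4]{itok}). Reversing the orientation of $\Sigma$ changes the sign of $\tau$, and we will always orient $\Sigma$ so that $\tau \geq 0$.

If $r_2x \leq tr_1x$ for some $x \in L^-$ then $(r_1r_2)^nx \leq t^nx$ for all $n > 0$, so $\tau \leq 1$. Thus $\tau > 1$ implies
\begin{equation}
\label{twisteq}
r_2x > tr_1x \quad \text{for all } x \in L^-.
\end{equation}

We say that a crossing is \textit{low} if it is not positive for $H_1$ and \textit{high} if it is not negative for $H_2$. For a crossing $(x,\ell,y)$ these conditions read $y \leq r_1x$ and $y \geq r_2x$. A geodesic segment in $\Sigma$ \textit{realizes} a crossing $(x,\ell,y)$ if it has a lift that runs from $x$ to $y$.

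\begin{Lem}
\label{linklem}
If $\tau > 1$ then every segment realizing a low crossing has a transverse intersection with every segment realizing a high crossing. In particular, the splitting is strongly irreducible.
\end{Lem}

\begin{proof}
Because $c$ is connected, we can lift the two crossings to the same line $\ell$. Call the low one $(x,\ell,y)$ and the high one $(x',\ell,y')$. After applying a power of $t$ to the second, we have $x' < x \leq tx'$. By~(\ref{twisteq}),
\[ y \leq r_1x \leq tr_1x' < r_2x' \leq y'. \]
Thus $x',x,y',y$ occur in this cyclic order around the union of the two regions adjacent to $\ell$, and the lifted segments cross. By Lemma~\ref{disklem}, the boundary of an essential disk in $H_1$ has a low crossing and the boundary of one in $H_2$ has a high crossing. These two geodesics therefore cross, so they cannot be made disjoint.
\end{proof}

\section{Open books}
\label{booksect}

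\begin{proof}[Proof of Theorem~\ref{bookthm}]
The splitting is strongly irreducible by Lemma~\ref{linklem}. Let $c'$ be the binding of a second open book that induces it, and let $Q_1$ and $Q_2$ be the two pages of this book that make up $\Sigma$. Each has negative Euler characteristic, so we can isotope $c'$ to be geodesic.

Suppose $c$ crosses $c'$. Let $\Omega$ be a component of the preimage in $\tilde\Sigma$ of the interior of $Q_1$. This set is convex, and some line $\ell$ meets it in a non-empty bounded interval. Let $t$ generate the stabilizer of $\ell$. Since $\pi_1(Q_1) \to \pi_1(H_1)$ is onto, there is a deck transformation $u$ that preserves $\Omega$ and has the same image in $\pi_1(H_1)$ as $t$. The line $u\ell$ meets $\Omega$ and has the same image in $\tilde P_1$ as $\ell$.

If $u\ell$ were equal to $\ell$ then $u$ would be a power of $t$ preserving the bounded interval $\ell \cap \Omega$, and hence trivial. This is impossible because $t$ is non-trivial in $\pi_1(H_1)$. Thus $u\ell \neq \ell$, and Lemma~\ref{zigzaglem} applies to the chain of a geodesic in $\Omega$ from $\ell$ to $u\ell$. It shows that some segment in the interior of $Q_1$ realizes a low crossing. The same argument for $Q_2$ and $H_2$ gives a segment in the interior of $Q_2$ that realizes a high crossing. These segments are disjoint, contradicting Lemma~\ref{linklem}.

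Therefore $c$ lies in the interior of one of the $Q_i$ or is a component of $c'$. Unless $c' = c$, that page contains an essential arc disjoint from $c$. The corresponding vertical disk for the second book is then disjoint from $c$, contradicting Lemma~\ref{disklem}. Thus $c' = c$. The two open books now have a page in common, so they are isotopic by the uniqueness of the product structure on its complement~\cite{wald}.
\end{proof}

\section{Seifert fibered spaces}
\label{sfsect}

Let $M$, $c$, $\alpha$ and $N$ be as in Theorem~\ref{mainthm}. Let $U$ be a fibered neighborhood of $c$, let $X$ be the closure of $M \setminus U$ and let $B_0$ be the base orbifold of $X$. Let $w : \pi_1(M) \to \{\pm 1\}$ be the pullback of the orientation character of $B$. There is a standard presentation
\[ \pi_1(X) = \langle a_1,\dots,a_k,q_1,\dots,q_p,h \mid a_jha_j^{-1} = h^{\epsilon},\ [q_i,h] = q_i^{\alpha_i}h^{\beta_i} = 1 \rangle . \]
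Here $\epsilon = 1$ and $k = 2g$ if $B$ is orientable of genus $g$, while $\epsilon = -1$ if $B$ is a sum of $k$ projective planes. Define $q_0$ so that $(q_0q_1\cdots q_p)^{-1}$ is $\prod [a_{2j-1},a_{2j}]$ or $\prod a_j^2$, respectively. The meridian of $U$ is $\mu = q_0^\alpha h^\beta$ and the Euler number is $e = -\beta/\alpha - \sum \beta_i/\alpha_i$.

Given a splitting horizontal at $c$, let $F = \Sigma \cap X$. The preimage of $F$ in the universal cover $\tilde X = \tilde B_0 \times \R$ is a stack of \textit{sheets}, each projecting homeomorphically to $\tilde B_0$. Label the slabs between the sheets in order by $\frac12\Z$, so that those over $H_1$ have integer labels and $h$ increases the labels. An element $u \in \pi_1(X)$ acts on the labels by
\[ \theta(u) : v \mapsto w(u)v + m(u), \qquad m(u) \in \Z. \]

The relations give $m(q_i) = -m(h)\beta_i/\alpha_i$. Thus $N$ divides $m(h)$, and $m(\mu) = -\alpha\, m(h)\, e$. The meridian crosses each of the two loops of $\partial F$ once, so $m(\mu) = \pm 1$. Since $\alpha Ne$ is an integer, we conclude
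\begin{equation}
\label{eulereq}
m(h) = N \quad\text{and}\quad \alpha N|e| = 1.
\end{equation}
In particular $\alpha$ and $N$ are coprime, and $M$ is irreducible because $e \neq 0$.

The action $\theta$ is now determined by the integers $m(a_j)$. The labeling is unique up to adding an integer, and adding one changes each $m(a_j)$ by $1-\epsilon$. We define the \textit{class} of the splitting to be
\[ (m(a_1),\dots,m(a_k)) \in \Z^k / \langle (1-\epsilon,\dots,1-\epsilon) \rangle \cong H_1(B;\Z). \]
For orientable $B$, the class records the slopes used in~\cite{john}. Exchanging $H_1$ and $H_2$ shifts the labels by $\frac12$. For non-orientable $B$ this adds $(1,\dots,1)$, the element of order two.

\begin{Lem}
\label{classlem}
Every class is realized by a splitting horizontal at $c$, and two such splittings with the same class are isotopic.
\end{Lem}

\begin{proof}
Any integers $m(a_j)$ define an action $\theta$ on $\R$. Consider the smooth $\theta$-equivariant functions $f : \tilde X \to \R$ with positive derivative along the fibers. These exist, by a partition of unity on $B_0$, and they form a convex set.

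For each such $f$, the set $f^{-1}(\frac14 + \frac12\Z)$ projects to a horizontal surface $F \subset X$. Since $m(\mu) = \pm1$, this surface cuts $X$ into two connected interval bundles and its boundary is a pair of longitudes of $U$. Adding an annulus through $c$ gives a horizontal splitting with action $\theta$. Every horizontal splitting with action $\theta$ arises in this way, by interpolating between the sheets. A path of functions gives an isotopy of $F$, and the annulus in $U$ is determined up to isotopy by its boundary.
\end{proof}

The interval bundles in this proof make $c$ a binding of both handlebodies, and each $P_i$ covers $B_0$ with degree $N$. We have $\chi(B_0) < 0$ unless $B$ is a projective plane and $N = 1$, so outside that case Section~\ref{bindsect} applies. Identify the region to the right of $\ell$ with a sheet, and hence with $\tilde B_0$. Let $s$ be the generator of the stabilizer of $\ell$ in the orbifold group $\pi_1(B_0)$ that moves $\ell$ forward.

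\begin{Lem}
\label{taulem}
On $L^-$ we have $t = s^N$ and $r_2 = r_1s^\alpha$. Thus $\tau = \alpha/N$.
\end{Lem}

\begin{proof}
Each loop of $\partial F$ covers $\partial B_0$ with degree $N$, so $t = s^N$. By passing through $H_1$ or through $H_2$, we can identify the region to the left of $\ell$ with either of the two neighboring sheets. In the first identification $r_1$ becomes projection along the fibers, and in the second $r_2$ does. The two identifications differ by the deck transformation of $\tilde X$ that goes once around $c$. This is $\mu^{\pm1}$, which acts on $\tilde B_0$ as $s^{\pm\alpha}$. The sign is fixed by our convention that $\tau \geq 0$.
\end{proof}

When $B$ is non-orientable, fix a properly embedded arc $a \subset B_0$, disjoint from the cone points, whose union with an arc of $\partial B_0$ is a one-sided loop. The lifts of $a$ that start on $\ell$ end on lines $z_j \in L^-$, which are distinct because $a$ is non-separating. Since $a$ has two ends, we can number these lines so that
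\begin{equation}
\label{arceq}
z_j < z_{j+1} \quad\text{and}\quad sz_j = z_{j+2}.
\end{equation}

\begin{Lem}
\label{stablem}
If $\alpha < N$ then every splitting horizontal at $c$ is stabilized.
\end{Lem}

\begin{proof}
Note that $N \geq 2$ and $p \geq 1$. Suppose $B$ is orientable of genus $g$. The splitting has genus $1 - N\chi(B_0) \geq 4g-1+p$, while the vertical splittings have genus at most $2g+p$. Sedgwick~\cite{sedg} showed that a horizontal splitting of greater genus than the vertical ones is irreducible only if $\alpha > N$. Thus the splitting is reducible, and it is stabilized because $M$ is irreducible.

Suppose $B$ is non-orientable. The covering $F \to B_0$ is regular, and its group $\theta(\pi_1(X))/\langle\theta(h)\rangle$ is dihedral of order $2N$. The preimage of $a$ in $F$ consists of $2N$ arcs. Each joins the two different loops of $\partial F$, because a reflection in the image of $\theta$ exchanges $\frac14 + \Z$ with $-\frac14+\Z$.

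In the universal cover of the annulus $\Sigma \cap U$, number the endpoints of these arcs consecutively as $j^-$ on the right and $j^+$ on the left, so that $r_1(j^-) = j^+$. In $\Sigma$ the numbers are read modulo $2N$. By Lemma~\ref{taulem}, $r_2(j^-) = (j+2\alpha)^+$.

The involution $\iota_1$ acts on $F$ as a reflection in the dihedral group. Thus the rotation that adds two to the numbers on the right subtracts two from those on the left. The group is transitive on the arcs, so there is an odd integer $C$ such that the arcs join $j^-$ to $(C-j)^+$. Shifting the numbering by one changes $C$ by two, so we may assume $C = 2\alpha+1$. Then $1 < C < 2N$.

Let $D_1 \subset H_1$ and $D_2 \subset H_2$ be the vertical disks whose boundaries contain the arc from $0^-$ to $C^+$. The loop $\partial D_1$ crosses the annulus along $[0^-,0^+]$ and $[C^-,C^+]$, and its other arc in $F$ joins $C^-$ to $0^+$. The loop $\partial D_2$ crosses along $[0^-,(C-1)^+]$ and $[1^-,C^+]$, and its other arc in $F$ joins $1^-$ to $(C-1)^+$. Push $\partial D_2$ off the common arc so that its endpoint $0^-$ increases slightly. Since $\Sigma$ is orientable, its endpoint $C^+$ also increases. Now the second segment of $\partial D_2$ crosses $[C^-,C^+]$ once, and there are no other intersections.
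\end{proof}

\begin{Lem}
\label{bundlelem}
If $\alpha = N$ then $M$ is a circle bundle with $e = \pm1$, and its horizontal splittings are irreducible and all isotopic.
\end{Lem}

\begin{proof}
By~(\ref{eulereq}), $\alpha = N = |e| = 1$. A horizontal splitting has genus $k$, which is the dimension of $H_1(B;\Z/2)$. It therefore has minimal genus, and so is irreducible. After an isotopy, it is horizontal at the given fiber $c$.

The surface $P_1$ is a section of the bundle away from the point $\bar c \in B$ under $c$, and it has index $\pm 1$ at $\bar c$. Up to sign, $m(a_j)$ is the winding number of this section, relative to $a_j$, over the loop $\bar a_j$ under $a_j$. The loops $\bar a_j$ cut $B$ into a disk, so there is a loop based at $\bar c$ that crosses $\bar a_j$ once and misses the others. Drag $\bar c$ around this loop and lift the isotopy to $M$. When $\bar c$ crosses $\bar a_j$, the winding number changes by $1$ or $-1$ according to the direction of travel, and the other winding numbers do not change. Thus we can isotope the splitting into any class, and Lemma~\ref{classlem} applies.
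\end{proof}

It remains to show that the class is an isotopy invariant when $\alpha > N$. This takes two further lemmas. The first is proved in Section~\ref{kleinsect}.

\begin{Lem}
\label{bindinglem}
Assume $\alpha > N$ and $\chi(B_0) < 0$. Let $(\Sigma',H'_1,H'_2)$ and $(\Sigma,H_1,H_2)$ be horizontal at $c$, and let $\phi$ be a homeomorphism of $M$, isotopic to the identity, that takes the first splitting to the second. Then $\phi(c)$ is isotopic to $c$ in $\Sigma$.
\end{Lem}

\begin{Lem}
\label{innerlem}
Let $X$ be the exterior of one or more singular fibers in a closed, orientable Seifert fibered space $M$ with hyperbolic base orbifold. If $\phi : M \to M$ is isotopic to the identity and $\phi(X) = X$ then $\phi$ induces an inner automorphism of $\pi_1(X)$.
\end{Lem}

\begin{proof}
The base of $X$ is hyperbolic, so $\phi|_X$ is isotopic to a fiber preserving map~\cite[Theorem VI.18]{jaco}. This map induces a homeomorphism of the base orbifold of $M$, which acts on the orbifold group $\pi_1(M)/\langle h\rangle$ by an inner automorphism. For a closed hyperbolic orbifold with only cone points, such a homeomorphism is isotopic to the identity relative to the cone points~\cite{zie}. Thus $\phi$ induces an inner automorphism of $\pi_1(X)/\langle h\rangle$.

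After composing with an inner automorphism of $\pi_1(X)$, we can write $\phi_*(u) = h^{n(u)}u$ for all $u \in \pi_1(X)$. On $\pi_1(M)$ this map is conjugation by an element that is central modulo $\langle h\rangle$. A closed hyperbolic orbifold group has trivial center, so this element is some $h^j$. Since $h$ has infinite order in $\pi_1(M)$, we get $n(u) = j(1-w(u))$. Thus $\phi_*$ is conjugation by $h^j$ on $\pi_1(X)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Parts (2) and (3) are Lemmas~\ref{bundlelem} and~\ref{stablem}. Let $\alpha > N$. By Lemma~\ref{classlem}, it suffices to prove that the splittings are strongly irreducible and that isotopic ones have the same class.

Suppose first that $B$ is a projective plane and $N = 1$. Then $\beta = \pm 1$, so $\pi_1(M)$ is cyclic of order $4\alpha$, generated by $a_1$, with $h = a_1^{2\alpha}$. The splittings have genus one and are strongly irreducible. There are two classes. The core of $H_1$ represents $a_1$ in one of them and $a_1h = a_1^{2\alpha+1}$ in the other. Since $\alpha \geq 2$, we have $a_1^{2\alpha+1} \neq a_1^{\pm1}$, so the two are not isotopic.

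In all other cases $\chi(B_0) < 0$, and the splittings are strongly irreducible by Lemmas~\ref{linklem} and~\ref{taulem}. Since $N\chi(B_0) = \chi(P_1) \leq -1$, the base orbifold of $M$ has Euler characteristic at most $1/\alpha - 1/N$, so it is hyperbolic.

Let $\phi$ be as in Lemma~\ref{bindinglem}. By that lemma, we can adjust $\phi$ by an isotopy preserving $\Sigma$ so that $\phi(c) = c$ and $\phi(U) = U$. By Lemma~\ref{innerlem}, some lift of $\phi|_X$ to $\tilde X$ commutes with $\pi_1(X)$. This lift takes the slabs of the first splitting to those of the second, and those over $H'_1$ to those over $H_1$. It therefore turns a labeling for the first splitting into a labeling for the second with the same action $\theta$. Thus the classes agree.
\end{proof}

\section{Klein bottles}
\label{kleinsect}

For orientable $B$, Lemma~\ref{bindinglem} is contained in Theorem~\ref{bookthm}. The proof of that theorem used the two pages on either side of the second binding. For non-orientable $B$ the binding does not separate $\Sigma$, and we will use vertical Klein bottles instead.

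\begin{proof}[Proof of Lemma~\ref{bindinglem}]
Assume $B$ is non-orientable. Give $B_0$ a hyperbolic metric with geodesic boundary and let $\gamma$ be a one-sided simple closed geodesic in $B_0$. Let $K$ be the image under $\phi$ of the vertical Klein bottle over $\gamma$, and let $\Gamma = K \cap \Sigma$.

The fundamental group of the vertical Klein bottle acts on the labels for $\Sigma'$ as the group generated by a reflection and translation by $N$. Thus $\Gamma$ has $N$ loops. They cut $K$ into a M\"obius band, $N-1$ annuli and a second M\"obius band, in that order, which we call the \textit{pieces}. We note three properties.
\begin{itemize}
\item The loops of $\phi^{-1}(\Gamma)$ are distinct closed geodesics in the interior of $F' = \Sigma' \cap X$, in the metric lifted from $B_0$. Thus the loops of $\Gamma$ are essential and pairwise non-parallel in $\Sigma$.
\item The pieces come from interval bundles over disjoint simple closed geodesics in $P'_1$ and $P'_2$. Thus each piece is $\pi_1$-injective in its handlebody. Moreover, each $P'_i$ has an essential arc missing these geodesics, so each $H_i$ contains an essential disk disjoint from $\Gamma$.
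\item On a loop in $\Sigma$ or $\Sigma'$, the character $w$ gives the parity of the number of intersections with $c$. Since $\phi$ preserves $w$, each loop of $\Gamma$ meets $c$ an even number of times.
\end{itemize}

Isotope $K$, preserving $\Sigma$, so that $\Gamma$ is geodesic in $\Sigma$. We will show that $\Gamma$ does not cross $c$. Assume for contradiction that it crosses at $n > 0$ points. Number the lifts $\gamma_j$ of loops of $\Gamma$ that cross $\ell$ in order along $\ell$, and let $(x_j,\ell,y_j)$ be their crossings. The sequences $x_j$ and $y_j$ are non-decreasing, with $x_{j+n} = tx_j$ and $y_{j+n} = ty_j$.

\begin{Claim}
There is one component $J$ of $c \setminus \Gamma$ that contains all the low crossings of essential disks in $H_1$ disjoint from $\Gamma$, and all the high crossings of essential disks in $H_2$ disjoint from $\Gamma$.
\end{Claim}

\begin{proof}[Proof of Claim]
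Crossings of both kinds exist, by Lemma~\ref{disklem}. If a low one $(x,\ell,y)$ lies between $\gamma_j$ and $\gamma_{j+1}$ then $y_j \leq y \leq r_1x \leq r_1x_{j+1}$. Similarly, if a high one lies between $\gamma_i$ and $\gamma_{i+1}$ then $r_2x_i \leq y_{i+1}$. If the two were in different components of $c \setminus \Gamma$, we could arrange that $i < j < i+n$. Then
\[ r_2x_i \leq y_{i+1} \leq y_j \leq r_1x_{j+1} \leq tr_1x_i, \]
contradicting~(\ref{twisteq}).
\end{proof}

Choose the numbering so that a lift of $J$ lies between $\gamma_n$ and $\gamma_{n+1}$. The inequalities in the proof of the claim become
\begin{equation}
\label{gapeq}
y_n \leq tr_1x_1 \quad\text{and}\quad r_2x_n \leq ty_1.
\end{equation}

\begin{Claim}
Each of $H_1$ and $H_2$ contains a piece whose boundary consists of exactly the one or two loops of $\Gamma$ that contain the endpoints of $J$.
\end{Claim}

\begin{proof}[Proof of Claim]
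Exchanging the handlebodies and reversing the orientation of $\Sigma$ preserves $\tau$ and exchanges low with high, so it is enough to consider $H_1$. By~(\ref{gapeq}) and Lemma~\ref{taulem}, for $1 \leq j \leq n$ we have
\[ y_j \geq y_1 \geq r_1s^{\alpha-N}x_n \geq r_1sx_n > r_1x_j. \]
Thus every crossing of $\Gamma$ is positive for $H_1$.

We first find a boundary compression that misses $c$. By~(\ref{arceq}), some $z = z_j$ satisfies $x_n < z < sx_n$. There is a vertical disk $\Delta \subset H_1$, over a lift of the arc $a$, whose boundary has the crossing $(z,\ell,r_1z)$. Since $x_n < z$ and $r_1z < y_n$, the geodesics $\ell$, $\gamma_n$ and a lift of $\partial\Delta$ cross pairwise. Perturb $\partial\Delta$ to avoid triple points and pass to an innermost such triangle. This gives a triangular component of $\Sigma \setminus (c \cup \Gamma \cup \partial\Delta)$ with one side on each of $c$, $\Gamma$ and $\partial\Delta$.

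Pushing $\partial\Delta$ across this triangle does not change its number of intersections with $c$ or with $\Gamma$, but it moves a point of $\Gamma$ from one of the two arcs of $\partial\Delta \setminus c$ to the other. Either before or after the push, these two arcs therefore contain different numbers of points of $\Gamma$. In that position, some arc of $\Delta \cap K$ has both ends on the same arc of $\partial\Delta \setminus c$. Remove the loops of $\Delta \cap K$, using the $\pi_1$-injectivity of the pieces, and pass to an outermost arc. We obtain a disk $E \subset \Delta$, with interior disjoint from $K$, that is bounded by an arc $b \subset \Sigma \setminus c$ and an arc $b'$ in some piece $A$.

Let $S$ be $\Sigma$ cut along $\Gamma$. There are two cases. If $b'$ is essential in $A$ then $b$ joins two different boundary loops of $S$, namely copies of the two loops of $\partial A$ or, for a M\"obius band, the two copies of $\partial A$. In this case, boundary compressing $A$ along $E$ produces a disk. If $b'$ cuts a disk from $A$ then $b$ joins a boundary loop of $S$ to itself, and we take the union of that disk with $E$.

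In both cases we have a disk in $H_1$. Its boundary $\delta$ is a boundary loop of the pair of pants $Y \subset S$ obtained as a neighborhood of $b$ and the loops of $\partial S$ that $b$ meets. The boundary of $Y$ is essential in $\Sigma$. In the first case this is because $S$ has no annulus component, and in the second it is because $\partial\Delta$ and $\Gamma$ form no bigon. We can therefore make $\partial Y$ geodesic. Straightening $b$ relative to its endpoints keeps it disjoint from $c$.

Each point of $\delta \cap c$ is an end of an essential arc of $c \cap Y$. Since this arc misses $b$, its other end is on a loop of $\partial Y$ that meets $b$. All the arcs from $\delta$ to a given loop of $\partial Y$ are parallel. Thus the arcs form at most two parallel families in the first case and at most one in the second.

Lift one family to a row of arcs from a lift $\tilde\gamma$ of a loop of $\Gamma$ to a lift $\tilde\delta$ of $\delta$, and orient the lines containing them from $\tilde\gamma$ towards $\tilde\delta$. Consider any of these lines other than the rightmost. The crossings of $\tilde\gamma$ and $\tilde\delta$ at this line have the same entry on the right, namely the line containing the next arc. On the left, the entry for $\tilde\delta$ is at least as large as the entry for $\tilde\gamma$. The crossing of $\tilde\gamma$ is positive for $H_1$, so that of $\tilde\delta$ is positive as well. Thus each family contains at most one low crossing of $\delta$.

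By Lemma~\ref{disklem}, $\delta$ has two low crossings. We are therefore in the first case, and each family contains one of them. By the previous claim, the two corresponding arcs lie in the closure of $J$. Their ends on $\Gamma$ are the two ends of $J$, so $A$ is the required piece.
\end{proof}

If $N \geq 2$ then no two pieces have the same boundary, and the claim gives a contradiction. If $N = 1$ then $s = t$, and~(\ref{gapeq}) gives
\[ t^\alpha r_1x_n = r_2x_n \leq ty_1 \leq ty_n \leq t^2r_1x_1 \leq t^2r_1x_n. \]
Since $\alpha \geq 2$, this forces $x_1 = x_n$ and $y_1 = y_n$. Thus all the crossings of the single loop $\Gamma$ are equivalent under deck transformations.

Let $(\ell_j)$ be the chain of a lift of $\Gamma$, and let $u_j$ be a deck transformation taking the crossing at $\ell_j$ to the crossing at $\ell_{j+1}$. It cannot exchange $\ell_j$ and $\ell_{j+1}$, since it has no fixed point. Thus it takes $\ell_{j-1},\ell_j,\ell_{j+1}$ to $\ell_j,\ell_{j+1},\ell_{j+2}$. The maps $u_j$ and $u_{j+1}$ agree on two distinct lines, so they are equal. A single deck transformation therefore shifts the whole chain by one, and hence preserves the lift of $\Gamma$. This means $n = 1$, whereas $n$ is even. We conclude that $\Gamma$ does not cross $c$, for any choice of $\gamma$.

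To finish, we show that as $\gamma$ varies, its preimages fill $F'$. The only essential loop in $\Sigma$ that crosses none of the collections $\Gamma$ is then $\phi(c)$, up to isotopy, so $c$ is isotopic to $\phi(c)$.

The subsurface that the preimages fill is invariant under the group of the regular covering $F' \to B_0$. If it is not all of $F'$, its boundary gives a two-sided simple loop $\eta \subset B_0$ that can be isotoped off every one-sided simple loop. This loop is not boundary parallel and does not bound a disk with at most one cone point. If $\eta$ is non-separating then some one-sided simple loop meets it once, a contradiction.

If $\eta$ separates, choose a non-orientable side, taking it to be a M\"obius band without cone points if there is such a side. In this side, take an arc from $\eta$ to itself that runs once through a cross-cap. The other side is not a M\"obius band without cone points, so it contains an essential, orientation preserving arc with the same endpoints. The union is a one-sided simple loop that meets $\eta$ twice and forms no bigon with it, again a contradiction.
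\end{proof}

\section{Examples}
\label{exsect}

We conclude by showing that the hypotheses of Theorem~\ref{bookthm} cannot be relaxed.

\begin{Lem}
There is an open book with connected binding and $|\tau| = 1$ whose Heegaard splitting is not strongly irreducible.
\end{Lem}

\begin{proof}
Let $P$ be a disk with four once punctured tori $A_1,\dots,A_4$ attached along arcs of its boundary, in this cyclic order. Choose non-separating arcs $b_i \subset A_i$ with endpoints in $\partial P$. Slide the endpoints of $b_1$ along $\partial P$ to those of $b_3$. Sliding them past $A_4$ gives an arc $b'$ disjoint from $b_2$, and sliding them past $A_2$ gives an arc $b''$ disjoint from $A_4$. We have $b' = T(b'')$, where $T$ is a Dehn twist along $\partial P$ of the appropriate sign.

The arcs $b_3$ and $b''$ have the same endpoints and are non-separating in the complement of $A_4$. Thus some homeomorphism $\psi$, fixing $A_4 \cup \partial P$ pointwise, takes $b_3$ to $b''$. Since $\psi$ fixes an essential arc, its coefficient is zero, so the monodromy $T\psi$ has $|\tau| = 1$. The arc $b_2$ is disjoint from both $b_3$ and $T\psi(b_3) = b'$. Hence the vertical disk over $b_2$ in $H_1$ is disjoint from the vertical disk in $H_2$ bounded by $b_3$ in one page and $b'$ in the other.
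\end{proof}

\begin{Lem}
There are two non-isotopic open books with connected bindings, one of them with $|\tau| = 1$, that induce the same Heegaard splitting.
\end{Lem}

\begin{proof}
Let $P$ be the union of two once punctured tori along an arc $b$, and let the monodromy be a Dehn twist along $\partial P$. Then $|\tau| = 1$, the manifold is a circle bundle over a closed surface of genus two, and the binding $c$ is a fiber. Let $D_i \subset H_i$ be the vertical disk over $b$. The loop $\partial D_2$ is the image of $\partial D_1$ under a Dehn twist along $c$. A neighborhood of $c \cup \partial D_1$ in $\Sigma$ is a four times punctured sphere, in which we can give $c$, $\partial D_1$ and $\partial D_2$ the slopes $\infty$, $0$ and $2$.

The disk $D_i$ cuts $H_i$ into two products. Turning one of the two product structures by a half turn near $D_i$ gives a new product structure on $H_i$, whose binding differs from $c$ by a half twist along $\partial D_i$ in either direction. Thus the loops of slope $\pm1$ are bindings of product structures on $H_1$, and those of slope $2 \pm 1$ are bindings of product structures on $H_2$. The loop $c'$ of slope $1$ is therefore the binding of a second open book inducing the same splitting.

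In $\pi_1(H_1)$, write $c = d_1d_2$, where $d_1$ and $d_2$ are the boundaries of the two punctured tori. Then $c'$ represents $d_1d_2^{-1}$, which projects to $d_1^2 \neq 1$ in the fundamental group of the base. Thus $c'$ is not homotopic to a fiber.
\end{proof}

\begin{Lem}
For each $n \geq 2$, there are infinitely many pairwise non-isotopic open books, each having two binding components with coefficient $\pm n$, that induce isotopic Heegaard splittings.
\end{Lem}

\begin{proof}
Let $P$ be a twice punctured torus, and let the monodromy be the $n$th power of the product of its two right-handed boundary twists. The manifold $M$ is Seifert fibered over the torus with $|e| = 2/n$, and the binding consists of its two singular fibers, both of multiplicity $n$. Twisting repeatedly in the fiber direction along a non-separating vertical torus gives infinitely many open books with the same binding and monodromy. Their pages are dual to cohomology classes of the exterior that are distinct even up to sign, so by Lemma~\ref{innerlem} these open books are pairwise non-isotopic.

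No fiber of $M$ satisfies~(\ref{eulereq}), so $M$ has no horizontal splitting. Bachman and Derby-Talbot~\cite{bdt} showed that a closed, orientable Seifert fibered space with orientable base and no irreducible horizontal splitting has only finitely many isotopy classes of Heegaard splittings of each genus. Thus infinitely many of these open books induce isotopic splittings.
\end{proof}

\end{document}
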